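\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\lct}{lct}

\title{Jet schemes of toric surfaces through one blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mourtada's description of the irreducible
components of the $m$-th jet scheme of a normal toric surface, for every
$m\geq1$ and over any field. Dividing the coordinates of a jet by one of
least order leaves a single congruence $ab\equiv z^{c-2}$. The components,
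their dimensions and their number are read from this congruence.
\end{abstract}

\section{Introduction}

Arcs and jets have been used to study singularities since the work of Nash
\cite{N}. Musta\c t\u a showed that in characteristic zero the jet schemes
compute log canonical thresholds \cite{Mus2}, and that they are irreducible
for local complete intersections with rational singularities \cite{Mus1}.
A normal toric surface $S$ of embedding dimension $e\geq4$ has a rational
singularity which is not a complete intersection, and its jet schemes have
more and more components as $m$ grows.

Mourtada determined these components: apart from the one which dominates
$S$, they are closures of contact loci with two consecutive coordinates.
The result was announced in \cite{Mo1}, proved in
\cite[Theorem 4.11]{Mo2}, and published in \cite{Mo3}. Our references and
comparisons are to the text of \cite{Mo2}. We know of no independent
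proof. The general results of de Fernex and Wang \cite{dFW} account, for
large $m$, only for the components which come from Nash families of arcs.

The proof in \cite{Mo2} uses five families of syzygies, the irreducibility
of all jet schemes of the $A_n$ singularities, and a construction of arcs
from lattice points. Its longest step shows that no component has been
missed. That step is an induction on $m$, followed for even $m$ by an
induction on $e$, with several cases according to the continued fraction
of $S$.

In this note we prove the whole theorem (Theorem \ref{th}) without any of
these steps. Three observations replace them.
\begin{itemize}
\item If $x_i$ has the least order $s$ along an $m$-jet, the equations of
the jet say that it lies on the $i$-th chart of the blow-up of the origin
modulo $t^{m+1-2s}$. By a comparison of dimensions this chart is a plane or
a surface $ab=z^{c-2}$, so no syzygy is needed.
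\item Since the order of $z$ is fixed, the congruence $ab\equiv z^{c-2}$
can be solved directly. Its symmetry in $a$ and $b$ gives the
identifications between components found in neighbouring charts.
\item A jet whose coordinates all have order greater than
$\lceil m/2\rceil$ remains a jet of $S$ when
$\varepsilon t^{\lceil m/2\rceil}$ is added to its first coordinate. Such
jets therefore give no further component.
\end{itemize}

We keep from \cite{Mo2} the open sets $U_i^s$, the idea of reducing to
three consecutive coordinates, the argument of Lemma \ref{inc}, and the
comparison of dimensions between different values of $s$. All of this is
proved again below. It is classical that blowing up the origin of $S$
leaves only singularities of type $A$. Nicaise used this blow-up as the
first step of an embedded resolution, from which he computed the motivic
Igusa series of $S$; see \cite{Ni1} and \cite[\S7]{Ni2}. Factoring a power
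of $t$ out of a jet is a standard device for affine cones. Deformations
which lower an order of contact were used for arcs on $cA$ singularities
in \cite{JK}, and for jets in \cite{dFW}.

Section two fixes notation and describes the blow-up. Section three solves
the congruence. Section four contains the theorem and its numerical
consequences.

\section{Jet schemes and toric surfaces}

\subsection{Jet schemes}

Let $\K$ be a field. The loci considered below are defined over $\K$, and
taking closures commutes with field extensions. Inclusions and dimensions
can be checked over $\overline\K$, and a locus which is irreducible over
$\overline\K$ is irreducible. We may therefore assume that $\K$ is
algebraically closed. We work with closed points and reduced structures.

We view $R_\nu=\K[t]/(t^\nu)$ as an affine space of dimension $\nu$, and
write $\ord$ for the order in $t$, with $\ord 0=\infty$. Throughout,
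$$m\geq1\quad\text{and}\quad n=m+1.$$
For $X\subset\A^e$, the points of the jet scheme $X_m$ are the solutions
$(x_1,\dots,x_e)\in R_n^e=\A^e_m$ of the equations of $X$. If $X$ is smooth
and irreducible, then $X_m$ is irreducible of dimension $n\dim X$; see
\cite{EM}.

The letter $s$ denotes an integer with $1\leq s\leq\lceil m/2\rceil$, or
equivalently $2\leq 2s\leq n$. We put
$$r=n-2s,\qquad Z_s=\{z\in R_n:\ \ord z=s\}.$$
The variety $Z_s$ is irreducible of dimension $n-s$. If $z\in Z_s$, every
$x\in t^sR_n$ equals $zy$ for a unique $y\in R_{n-s}$, and the coefficients
of $y$ are regular functions of $(z,x)$.

\subsection{Toric surfaces}

Let $S=\Spec\K[\sigma^\vee\cap M]$ be the toric surface of the cone
$\sigma$ spanned by $(1,0)$ and $(p,q)$, where $0<p<q$ are coprime. Write
$q/p=[c_2,\dots,c_{e-1}]$, with $c_h\geq2$, as a Hirzebruch--Jung continued
fraction. We use the following standard facts \cite[\S1.6]{O}. The
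semigroup $\sigma^\vee\cap M$ has minimal generators $u_1,\dots,u_e$, the
cones spanned by two consecutive generators subdivide $\sigma^\vee$, and
$u_{h-1}+u_{h+1}=c_hu_h$. The functions $x_j=x^{u_j}$ embed $S$ in $\A^e$,
and the origin $O$ is the only singular point. We write $S_m^0$ for the
fibre of $S_m\to S$ over $O$.

The equations of $S$ are due to Riemenschneider \cite{R}. We include the
usual argument, which works over any field.

\begin{lem}\label{eq}
The ideal of $S$ is generated by the binomials
$$E_{jk}=x_jx_k-x_{j+1}x_{k-1}\prod_{j<h<k}x_h^{c_h-2},
\qquad 1\leq j,\quad j+2\leq k\leq e.$$
\end{lem}

\begin{proof}
Summing the relations $u_{h-1}+u_{h+1}=c_hu_h$ over $j<h<k$ shows that
$E_{jk}$ vanishes on $S$. Consider a monomial with first variable $x_j$ and
last variable $x_k$, where $k\geq j+2$. Applying $E_{jk}$ until one of
these two disappears lowers $k-j$. So the quotient by the $E_{jk}$ is
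spanned by the monomials $x_j^\alpha x_{j+1}^\beta$. Distinct monomials of
this form have distinct exponents in $M$, hence are linearly independent
on $S$.
\end{proof}

Fix $i\in\{1,\dots,e\}$ and substitute $x_j=zy_j$ for all $j$, with
$y_i=1$. Then
\begin{equation}\label{F}
E_{jk}=z^2F_{jk},\qquad
F_{jk}=y_jy_k-y_{j+1}y_{k-1}\prod_{j<h<k}(zy_h)^{c_h-2}.
\end{equation}
Let $B_i$ be the scheme defined by all the $F_{jk}$ in the affine space
with coordinates $z$ and $y_j$, $j\neq i$. By the next lemma it is
integral, so it is the $i$-th chart of the blow-up of $S$ at $O$.

\begin{lem}\label{chart}
For $1<i<e$, the projection to $(z,y_{i-1},y_{i+1})$ is an isomorphism of
schemes from $B_i$ onto the surface $y_{i-1}y_{i+1}=z^{c_i-2}$. The
projections of $B_1$ to $(z,y_2)$ and of $B_e$ to $(z,y_{e-1})$ are
isomorphisms onto $\A^2$.
\end{lem}

\begin{proof}
Call the target $H_i$. It is an integral surface, and for $1<i<e$ its
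equation is $F_{i-1,i+1}$. Let $|j-i|\geq2$. Since $y_i=1$, the equation
$F_{ij}$ or $F_{ji}$ expresses $y_j$ as a monomial in $z$ and the $y_h$
with $h$ strictly between $i$ and $j$. Hence $\K[B_i]$ is a quotient of
$\K[H_i]$. A proper quotient would have dimension at most one, whereas
$\K[B_i][1/z]=\K[S][1/x_i]$ has dimension two.
\end{proof}

\section{Jets of the surfaces $ab=z^{c-2}$}

Let $c\geq2$, and put $d=\min\{(c-2)s,\,r\}$ and
$$W(c)=\{(z,a,b)\in Z_s\times R_{n-s}\times R_{n-s}:\
ab\equiv z^{c-2}\bmod t^r\}.$$
For $r=0$ the congruence imposes no condition.

\begin{lem}\label{node}
The variety $W(c)$ has $d+1$ irreducible components $W_0,\dots,W_d$, each
of dimension $2n-s$. The component $W_\lambda$ is the closure in $W(c)$ of
the locus $\{\ord b=\lambda\}$, and also of the locus
$\{\ord a=d-\lambda\}$.
\end{lem}

\begin{proof}
For $0\leq\lambda\leq d$, define the closed set
$$W_\lambda=\{(z,a,b)\in W(c):\ \ord a\geq d-\lambda,\ \ord b\geq\lambda\}.$$
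On $W(c)$ we have $\ord a+\ord b\geq d$. So the $W_\lambda$ cover $W(c)$,
and $W_\lambda$ contains the two loci in the statement.

If $d=r$, the two inequalities imply the congruence, both sides being zero
modulo $t^r$. Then $W_\lambda$ is the product of $Z_s$ with a linear
subspace of codimension $r$ in $R_{n-s}^2$.

If $d<r$, the congruence forces $\ord a+\ord b=d$, so $\ord b=\lambda$ on
$W_\lambda$. Take any $z\in Z_s$ and any $b$ of order $\lambda$. The
congruence becomes $a\equiv z^{c-2}/b \bmod t^{r-\lambda}$. It gives the
first $r-\lambda$ coefficients of $a$ as regular functions of $(z,b)$ and
leaves the others free.

In both cases $W_\lambda$ is irreducible of dimension $3(n-s)-r=2n-s$.
Since $d<n-s$, its general point has $\ord a=d-\lambda$ and
$\ord b=\lambda$. Thus the $W_\lambda$ are distinct, and the two loci are
dense in $W_\lambda$.
\end{proof}

\section{Jet schemes of toric surfaces}

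For $2\leq i\leq e-1$ put $m_i^s=\min\{(c_i-1)s,\ m+1-s\}$. As in
\cite{Mo2}, for $s\leq l\leq m_i^s$ let
$$D_{i,m}^{s,l}=\{x\in S_m:\ \ord x_i=s,\ \ord x_{i+1}=l\},
\qquad C_{i,m}^{s,l}=\overline{D_{i,m}^{s,l}}.$$
For $1\leq i\leq e$ let
$$U_i^s=\{x\in S_m:\ \ord x_i=s,\ \ord x_j\geq s\text{ for all }j\}
\subset S_m^0.$$

\begin{lem}\label{inc}
We have $D_{i,m}^{s,l}\subset U_i^s$.
\end{lem}

\begin{proof}
From $x_{i-1}x_{i+1}=x_i^{c_i}$ we get
$\ord x_{i-1}+l\geq\min\{c_is,n\}=m_i^s+s$, so $\ord x_{i-1}\geq s$. For
$j\geq i+2$, the product $x_ix_j$ is a multiple of $x_{i+1}x_{j-1}$, hence
of $t^{2s}$ by induction on $j$. As $2s\leq n$, this gives
$\ord x_j\geq s$. The case $j\leq i-2$ is symmetric.
\end{proof}

\begin{prop}\label{loc}
Let $2\leq i\leq e-1$.
\begin{enumerate}
\item The $C_{i,m}^{s,l}$, $s\leq l\leq m_i^s$, are distinct and are the
irreducible components of $\overline{U_i^s}$. Each has dimension
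$2n+(e-4)s$.
\item $\overline{U_i^s\cap U_{i+1}^s}=C_{i,m}^{s,s}$ and
$\overline{U_i^s\cap U_{i-1}^s}=C_{i,m}^{s,m_i^s}$.
\item $U_1^s\subset\overline{U_2^s}$ and
$U_e^s\subset\overline{U_{e-1}^s}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x\in(t^sR_n)^e$ with $\ord x_i=s$. Write $z=x_i$ and $x_j=zy_j$ with
$y_j\in R_{n-s}$. Apply \eqref{F} to arbitrary lifts of the $y_j$,
$j\neq i$, to $R_n$. Since $z^2$ is $t^{2s}$ times a unit,
$$x\in S_m\iff F_{jk}(z,y)\equiv0\bmod t^r\ \text{ for all }j,k.$$
The right side says that $(z,y)$ reduces to an $R_r$-point of $B_i$. By
Lemma \ref{chart}, this means that $(z,y_{i-1},y_{i+1})\in W(c_i)$ and that
each $y_j$ with $|j-i|\geq2$ is congruent modulo $t^r$ to a fixed
polynomial in $z,y_{i-1},y_{i+1}$. The last $s$ coefficients of each such
$y_j$ are free. Therefore
$$U_i^s\simeq W(c_i)\times\A^{s(e-3)},
\qquad (x_{i-1},x_i,x_{i+1})=(za,z,zb).$$

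Now apply Lemma \ref{node}, in which $d=m_i^s-s$. By Lemma \ref{inc},
$D_{i,m}^{s,l}$ is the locus $\{\ord b=l-s\}$ of $U_i^s$, which gives (1).
The sets $U_i^s\cap U_{i+1}^s$ and $U_i^s\cap U_{i-1}^s$ are the loci
$\{\ord b=0\}$ and $\{\ord a=0\}$. They correspond to $W_0$ and $W_d$,
which gives (2).

Dividing by $x_1$ instead, we get
$U_1^s\simeq Z_s\times R_{n-s}\times\A^{s(e-2)}$, where $y_2$ is the
coordinate on $R_{n-s}$. The dense open set where $y_2$ is a unit lies in
$U_2^s$. The same argument applies to $U_e^s$, and (3) follows.
\end{proof}

\begin{prop}\label{cov}
The sets $C_{i,m}^{s,l}$ cover $S_m^0$.
\end{prop}

\begin{proof}
By Proposition \ref{loc}, it is enough to show that every $x\in S_m^0$ lies
in some $\overline{U_i^s}$ with $1\leq i\leq e$. This is clear if
$\min_j\ord x_j\leq\lceil m/2\rceil$. Otherwise put $s=\lceil m/2\rceil$
and
$$x_\varepsilon=(x_1+\varepsilon t^s,x_2,\dots,x_e),\qquad\varepsilon\in\K.$$
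Each monomial of each $E_{jk}$ is a product of at least two variables, and
at most one factor is $x_1$. Its order at $x_\varepsilon$ is thus at least
$2s+1\geq n$, so it vanishes. Hence $x_\varepsilon\in U_1^s$ for
$\varepsilon\neq0$, and $x\in\overline{U_1^s}$.
\end{proof}

\begin{theo}[Mourtada]\label{th}
Let $e\geq4$ and $m\geq1$. The irreducible components of $S_m^0$ are the
sets
$$C_{i,m}^{s,l},\qquad 2\leq i\leq e-1,\quad
1\leq s\leq\lceil m/2\rceil,\quad s\leq l\leq m_i^s.$$
The equalities among them are exactly those generated by
\begin{equation}\label{id}
C_{i,m}^{s,s}=C_{i+1,m}^{s,m_{i+1}^s},\qquad 2\leq i\leq e-2.
\end{equation}
The component $C_{i,m}^{s,l}$ has dimension $2(m+1)+(e-4)s$, that is,
codimension $se+(m+1-2s)(e-2)$ in $\A^e_m$. These sets and the closure of
$S_m\setminus S_m^0$ are the irreducible components of $S_m$.
\end{theo}

\begin{proof}
By Propositions \ref{loc} and \ref{cov}, these sets are irreducible of the
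stated dimension and their union is $S_m^0$. Both sides of \eqref{id} equal
$\overline{U_i^s\cap U_{i+1}^s}$.

Suppose that $C_{i,m}^{s,l}\subset C_{j,m}^{s',l'}$. All coordinates have
order at least $s'$ on the second set, so $s\geq s'$. Since $e\geq4$, the
dimension of the first set is at least that of the second. Hence the two
sets are equal, and by symmetry $s=s'$.

We may assume $i\leq j$, and we show by induction on $j-i$ that the
equality follows from \eqref{id}. If $i=j$, then $l=l'$ by Proposition
\ref{loc}(1). If $i<j$, it suffices to prove $l=s$, because \eqref{id} then
replaces $i$ by $i+1$. A general jet of our set has $\ord x_i=\ord x_j=s$
and $\ord x_{i+1}=l$. This settles the case $j=i+1$. If $2s=n$, then
$m_i^s=s$, so again $l=s$. In the remaining case $x_ix_j$ has order $2s<n$
and is a multiple of $x_{i+1}x_{j-1}$. Thus $l+s\leq2s$, and $l=s$.

Finally, $S_m\setminus S_m^0=(S\setminus\{O\})_m$ is open in $S_m$ and
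irreducible of dimension $2n$. Its closure is a component of $S_m$ which
meets $S_m^0$ in dimension less than $2n$, and so contains no
$C_{i,m}^{s,l}$.
\end{proof}

The integer $s$ is the least order of a coordinate along a general jet of
$C_{i,m}^{s,l}$. In \cite{Mo2} it is called the \emph{index of speciality}
of the component.

\begin{cor}
Let $e\geq4$ and $1\leq s\leq\lceil m/2\rceil$. The number of components of
$S_m^0$ with index of speciality $s$ is
$$1+\sum_{i=2}^{e-1}\min\{(c_i-2)s,\ m+1-2s\}.$$
For $s=1$ and $m\geq\max_ic_i-1$, this is the number of exceptional curves
of the minimal resolution of $S$.
\end{cor}

\begin{proof}
There are $\sum_i(m_i^s-s+1)$ pairs $(i,l)$, and each of the $e-3$
identifications \eqref{id} lowers the count by one. The minimal resolution
has $1+\sum_i(c_i-2)$ exceptional curves
\cite[Lemma 1.22 and Corollary 1.23]{O}.
\end{proof}

\begin{cor}
If $e\geq4$ and $\K$ has characteristic zero, then $\lct(S,\A^e)=e/2$.
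\end{cor}

\begin{proof}
By \cite{Mus2}, $\lct(S,\A^e)=e-\sup_{m\geq0}\dim S_m/(m+1)$. By Theorem
\ref{th}, $\dim S_m=2(m+1)+(e-4)\lceil m/2\rceil$. The supremum is
therefore $e/2$, attained for odd $m$.
\end{proof}

\begin{rem}
Propositions \ref{loc} and \ref{cov} also hold for $e=3$, and they give
\cite[Theorem 3.1]{Mo2}. In this case the scheme $S_m^0$ is cut out of
$(tR_n)^3=\A^{3m}$ by $m-1$ equations, so its components have dimension at
least $2n-1$. But $\dim C_{2,m}^{s,l}=2n-s$. Hence $S_m^0$ is a complete
intersection, and its components are the $\min\{c_2-1,m\}$ sets
$C_{2,m}^{1,l}$.
\end{rem}

\begin{rem}
Each $D_{i,m}^{s,l}$ contains the truncation of an arc on $S$, as shown in
\cite[Proposition 4.5]{Mo2}. Here one can take the image of the
$\K[[t]]$-point of $B_i$ given by $z=t^s$, $y_{i-1}=t^{(c_i-1)s-l}$ and
$y_{i+1}=t^{l-s}$.
\end{rem}

\begin{thebibliography}{Mus2}
\bibitem[dFW]{dFW} T. de Fernex, S.-H. Wang, Families of jets of arc type
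and higher (co)dimensional Du Val singularities, arXiv:2306.08291.
\bibitem[EM]{EM} L. Ein, M. Musta\c t\u a, Jet schemes and singularities,
Proc. Sympos. Pure Math. 80, Part 2, Amer. Math. Soc. (2009), 505--546.
\bibitem[JK]{JK} J. M. Johnson, J. Koll\'ar, Arc spaces of $cA$-type
singularities, J. Singul. 7 (2013), 238--252.
\bibitem[Mo1]{Mo1} H. Mourtada, Jet schemes of toric surfaces, C. R. Math.
Acad. Sci. Paris 349 (2011), 563--566.
\bibitem[Mo2]{Mo2} H. Mourtada, Jet schemes of toric surfaces,
arXiv:1104.4297.
\bibitem[Mo3]{Mo3} H. Mourtada, Jet schemes of normal toric surfaces, Bull.
Soc. Math. France 145 (2017), 237--266.
\bibitem[Mus1]{Mus1} M. Musta\c t\u a, Jet schemes of locally complete
intersection canonical singularities, Invent. Math. 145 (2001), 397--424.
\bibitem[Mus2]{Mus2} M. Musta\c t\u a, Singularities of pairs via jet
schemes, J. Amer. Math. Soc. 15 (2002), 599--615.
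\bibitem[N]{N} J. F. Nash, Arc structure of singularities, Duke Math. J. 81
(1995), 31--38.
\bibitem[Ni1]{Ni1} J. Nicaise, Motivic generating series for toric surface
singularities, Math. Proc. Cambridge Philos. Soc. 138 (2005), 383--400.
\bibitem[Ni2]{Ni2} J. Nicaise, Arcs and resolution of singularities,
arXiv:math/0402101.
\bibitem[O]{O} T. Oda, Convex bodies and algebraic geometry,
Springer-Verlag, Berlin, 1988.
\bibitem[R]{R} O. Riemenschneider, Zweidimensionale
Quotientensingularit\"aten: Gleichungen und Syzygien, Arch. Math. (Basel)
37 (1981), 406--417.
\end{thebibliography}
\end{document}
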